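\documentclass[10pt,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\spec}{Spec}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\iq}{{\mathfrak q}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Cohomology of powers of ideals]{Cohomology of powers of ideals from a single exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Chardin's theorem on the asymptotic
behaviour of the top degree of each local cohomology module of the powers of a
graded ideal. We exchange the factors of the \v Cech complex for Koszul factors,
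one at a time. The exact sequence attached to an exchange yields both the
existence of the limits and their lower bound, with no free resolution and no
spectral sequence. For non-standard gradings the lower bound needs a correction
term, which we determine. Chardin's formula in terms of stalks, which settled a
conjecture of H\`a, follows by localization.
\end{abstract}

\maketitle

\section{Introduction}

Kodiyalam \cite{Ko} and Cutkosky, Herzog and Trung \cite{CHT} discovered that
$\reg(I^t)$ is a linear function of $t\gg0$ when $I$ is a graded ideal in a
polynomial ring over a field. Trung and Wang \cite{TW} treated standard graded
algebras over any Noetherian ring. Chardin \cite[Theorem 1.1]{Ch} then obtained
a finer statement, about each of the numbers
$$
a^i(L):=\sup\{\mu \mid H^i_{A_+}(L)_\mu\neq0\}
$$
that enter into $\reg(L)=\max_i\{a^i(L)+i\}$. It is the subject of this note.

\begin{thm}\label{main}
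Let $A$ be a positively graded Noetherian algebra, generated over $A_0$ by forms
of degrees $w_1,\ldots,w_n\geq1$, and set $\delta:=\sum_k(w_k-1)$. Let $I$ be a
graded ideal and $M$ a finitely generated graded $A$-module with $I^tM\neq0$ for
all $t$. Let $d$ be the least integer such that $I_{\leq d}I^pM=I^{p+1}M$ for
some $p$. Then
$$
\lim_{t\to\infty}\big(a^i(I^tM)+i-td\big)
$$
exists in $\ZZ\cup\{-\infty\}$ for every $i$, and is at least $\indeg(M)-\delta$
for some $i$.
\end{thm}

The condition $I^tM\neq0$ is implicit in \cite{Ch}, since $d$ is undefined
without it. For a standard grading $\delta=0$, and the statement is exactly
Chardin's. In \cite{Ch} the bound $\indeg(M)$ is asserted for every positive
grading. This fails for $I=(x)$ in $M=A=k[x]$ with $\deg x=2$, and
$\indeg(M)-\delta$ is the best possible bound for every list of weights
(Remark \ref{sharp}).

The proof in \cite{Ch} applies two separate homological results. The first is a
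finiteness theorem for local cohomology over a polynomial ring with variables of
positive and negative degrees. It is proved from a free resolution, the explicit
local cohomology of that ring, and the spectral sequences of a double complex.
The second, which is quoted, bounds the degrees of generators by the regularity.
Later proofs are based on the Koszul homology of the Rees module
\cite{BCV} or on generic linear forms \cite[Section 2]{HNT}. They assume a
standard grading, and they concern the regularity or the partial regularities
$\max_{i\leq r}\{a^i+i\}$ rather than an individual $a^i$.

Here both results are read off from one exact sequence, the one of a mapping
cone (Lemma \ref{exchange}). It links consecutive members of a chain of functors
that runs from local cohomology to Koszul homology. Finiteness is evident at the
Koszul end, and so is the presence of a minimal generator. The sequence carries
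each of these facts to the other end. We use only Hilbert's basis theorem and the
first properties of the Koszul and \v Cech complexes. The proof occupies Sections
3 and 4. Section 5 recovers the description of the limits by stalks
\cite[5.1 and 5.3]{Ch}. The comparison of stalks with fibers in \cite{Ch} is a
separate matter, which we do not discuss.

Several ideas are borrowed. The grading of the Rees module, and the passage from
finiteness to limits and to stalks, are Chardin's. The degree count in Theorem
\ref{limit}(ii) is Kodiyalam's. The finiteness of the Koszul homology of the Rees
module goes back to \cite{CHT,Ko}, and is used in \cite{BCV} in the same form as
here. Controlling an $x$-torsion module by the kernel of $x$ is a classical
device, see \cite[Section 16.1]{BS} and \cite{AM}. The closest use we know of
adding one Koszul factor at a time is \cite[Section 4]{Ng}, for the regularity of
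complexes over a field. Our contribution is to combine these ideas so that one
lemma does all the homological work, for any base ring and any weights.

\section{Notations and setup}

Throughout, $A=\bigoplus_{\mu\geq0}A_\mu=A_0[x_1,\ldots,x_n]$ is a commutative
Noetherian graded ring, $x_k$ is a form of degree $w_k\geq1$, and
$A_+=(x_1,\ldots,x_n)$. We write $I_{\leq\mu}$ for the ideal generated by the
forms in $I$ of degree at most $\mu$, and $\indeg(M)$ for the least degree in
which $M$ is nonzero. The supremum of the empty set is $-\infty$.

For each $k$, consider the complexes
$$
K_k:\ A(-w_k)\xrightarrow{\ x_k\ }A,
\qquad\qquad
C_k:\ A\lra A_{x_k},
$$
each with $A$ in cohomological degree $0$. For any graded $A$-module $L$ and
$0\leq k\leq n$, set
$$
H^i_{[k]}(L):=H^i(K_1\otimes\cdots\otimes K_k\otimes
C_{k+1}\otimes\cdots\otimes C_n\otimes L),
$$
with tensor products over $A$. For $k=0$ this is the cohomology of the \v Cech
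complex, so $H^i_{[0]}(L)=H^i_{A_+}(L)$, which vanishes unless $0\leq i\leq n$.
For $k=n$ it is Koszul homology. Hence $A_+$ annihilates $H^i_{[n]}(L)$, and
$H^0_{[n]}(L)=L/A_+L$.

\section{Koszul homology and local cohomology}

\begin{lemma}\label{exchange}
Let $1\leq k\leq n$. Every element of $H^i_{[k-1]}(L)$ is killed by a power of
$x_k$, and there is a long exact sequence, natural in $L$,
$$
\cdots\to H^{i-1}_{[k]}(L)_{\mu}\to H^i_{[k-1]}(L)_{\mu-w_k}
\xrightarrow{x_k}H^i_{[k-1]}(L)_{\mu}\to H^i_{[k]}(L)_{\mu}\to\cdots .
$$
\end{lemma}

\begin{proof}
Let $D$ be the tensor product of $L$ and the $n-1$ factors whose index is not
$k$. Then $H_{[k-1]}(L)=H(C_k\otimes D)$ and $H_{[k]}(L)=H(K_k\otimes D)$.
Inverting $x_k$ turns $C_k\otimes D$ into a shift of the cone of the identity of
$D_{x_k}$, which is exact. This proves the first claim.

The projection $C_k\to A$ induces a surjection
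$K_k\otimes C_k\otimes D\to K_k\otimes D$. Its kernel is a shift of
$K_k\otimes D_{x_k}$, which is exact because $x_k$ is bijective on $D_{x_k}$.
So $H_{[k]}(L)$ is the cohomology of $K_k\otimes(C_k\otimes D)$, the cone of
multiplication by $x_k$ on $C_k\otimes D$. Take the long exact sequence of this
cone.
\end{proof}

The first consequence is the form of \cite[Theorem 2.1]{Ch} that we need. For
$s=0$ it is Serre's finiteness theorem.

\begin{pro}\label{finite}
Let $S:=A[T_1,\ldots,T_s]$ be a polynomial ring over $A$, graded with
$\deg T_j\leq0$, and set $B:=A_0[T_j\mid \deg T_j=0]$. If $N$ is a finitely
generated graded $S$-module, then $H^i_{A_+}(N)_\mu$ is a finitely generated
$B$-module for all $i$ and $\mu$, and is zero for $\mu\gg0$.
\end{pro}

\begin{proof}
We prove the same for all the modules $H^i_{[k]}(N)$, by descending induction
on $k$.

The Koszul homology $H^i_{[n]}(N)$ is finitely generated over $S$ and is killed
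by $A_+$, so it is finitely generated over $A_0[T_1,\ldots,T_s]$. This ring is
zero in positive degrees. Each of its components is a finitely generated
$B$-module, as there are finitely many monomials of a given degree in the
variables of negative degree. This settles the case $k=n$.

Assume the claim for some $k\geq1$, and put $H:=H^i_{[k-1]}(N)$. Lemma
\ref{exchange} gives exact sequences of $B$-modules
$$
H^{i-1}_{[k]}(N)_{\mu+w_k}\lra H_\mu\xrightarrow{\ x_k\ }H_{\mu+w_k}.
$$
The left term is zero for $\mu\gg0$. For such $\mu$, every power of $x_k$ is
therefore injective on $H_\mu$, and $H_\mu=0$ by the first claim of the lemma.
Since $B$ is Noetherian, the same sequences now show, by descending induction on
$\mu$, that every $H_\mu$ is finitely generated.
\end{proof}

The second consequence is Mumford's bound on the degrees of generators
\cite[16.3.1]{BS}, with weights. For weighted polynomial rings over a field, see
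also \cite[Section 3]{DS}.

\begin{pro}\label{gen}
If $(L/A_+L)_\nu\neq0$, then $a^i(L)+i\geq\nu-\delta$ for some $0\leq i\leq n$.
\end{pro}

\begin{proof}
By Lemma \ref{exchange}, if $H^i_{[k]}(L)_\mu\neq0$, then
$H^i_{[k-1]}(L)_\mu\neq0$ or $H^{i+1}_{[k-1]}(L)_{\mu-w_k}\neq0$. In passing from
$k$ to $k-1$, the sum of the cohomological index and the degree thus drops by at
most $w_k-1$. Start from $H^0_{[n]}(L)_\nu\neq0$. After $n$ steps we reach
$H^i_{A_+}(L)_\mu\neq0$ with $i+\mu\geq\nu-\delta$.
\end{proof}

\section{Cohomology of powers}

The following statement contains Theorem \ref{main}.

\begin{thm}\label{limit}
Let $M$ be a finitely generated graded $A$-module, $I$ a graded ideal, and $d$ an
integer such that $I_{\leq d}I^pM=I^{p+1}M$ for some $p$.

{\rm (i)} For every $i$, the sequence $a^i(I^tM)-td$ has a limit $\lambda_i$ in
$\ZZ\cup\{-\infty\}$.

{\rm (ii)} If $d$ is the least such integer, then
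$\lambda_i+i\geq\indeg(M)-\delta$ for some $i$.
\end{thm}

\begin{proof}
(i) Choose forms $f_1,\ldots,f_s\in I$ of degrees at most $d$ such that
$(f_1,\ldots,f_s)I^pM=I^{p+1}M$. Let $T_j$ act on
$$
N:=\bigoplus_{t\geq0}(I^tM)(td)
$$
as multiplication by $f_j$, from the summand of index $t$ to the summand of index
$t+1$. With $\deg T_j:=\deg f_j-d\leq0$, this makes $N$ a graded
$A[T_1,\ldots,T_s]$-module. It is generated by the summands with $t\leq p$, hence
finitely generated. Fix $i$. By Proposition \ref{finite}, the $B$-modules
$$
V_\mu:=H^i_{A_+}(N)_\mu=\bigoplus_{t\geq0}H^i_{A_+}(I^tM)_{\mu+td}
$$
are finitely generated, and are zero for $\mu\gg0$.

Grade $B$ and $V_\mu$ by $t$. As $B$ is generated over $A_0$ in degree one, we
have $(V_\mu)_{t+1}=B_1(V_\mu)_t$ for $t\gg0$. So $(V_\mu)_t$ is either zero for
all $t\gg0$ or nonzero for all $t\gg0$. Set
\begin{equation}\label{lambda}
\lambda_i:=\sup\{\mu\mid (V_\mu)_t\neq0\ \hbox{for all}\ t\gg0\}
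\in\ZZ\cup\{-\infty\}.
\end{equation}
Let $c>\lambda_i$ be an integer. Only finitely many $V_\mu$ with $\mu\geq c$ are
nonzero, and each of them vanishes for $t\gg0$. Hence $a^i(I^tM)-td<c$ for
$t\gg0$. If $\lambda_i$ is finite, then also $a^i(I^tM)-td\geq\lambda_i$ for
$t\gg0$. In both cases the sequence tends to $\lambda_i$.

(ii) Let $t\geq1$, and suppose that $I^tM$ is generated in degrees less than
$td+\indeg(M)$. A form of such a degree in $I^tM$ is a sum of products
$g_1\cdots g_tm$ of that degree, with $g_j\in I$ and $m\in M$ nonzero and
homogeneous. In each product some $g_j$ has degree less than $d$. Thus
$I^tM=I_{\leq d-1}I^{t-1}M$, contrary to the minimality of $d$.

It follows that $I^tM/A_+I^tM$ is nonzero in some degree $\nu\geq td+\indeg(M)$.
By Proposition \ref{gen},
$$
\max_{0\leq i\leq n}\{a^i(I^tM)+i-td\}\geq\indeg(M)-\delta
\quad\hbox{for all}\ t\geq1 .
$$
Now let $t$ tend to infinity.
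\end{proof}

In particular, under the hypotheses of Theorem \ref{main}, there is an integer
$e\geq\indeg(M)-\delta$ such that $\reg(I^tM)=td+e$ for $t\gg0$.

\begin{remark}\label{sharp}
Let $M=A$ be a polynomial ring over a field in $n\geq1$ variables of degrees
$w_1,\ldots,w_n$, and let $I=(x_1)$. Then $d=w_1$ and $I^t\simeq A(-td)$. So
$a^i(I^t)=-\infty$ for $i\neq n$, while $a^n(I^t)=td-\sum_kw_k$. The only finite
limit in Theorem \ref{main} is $-\delta$, and $\indeg(M)=0$. The term $\delta$
can therefore be neither removed nor decreased.
\end{remark}

\section{Limits and cohomology of stalks}

Keep the notations of the proof of Theorem \ref{limit}(i), where $d$ need not be
minimal. The ring $B$ is the polynomial ring over $A_0$ on the $T_j$ with
$\deg f_j=d$. For $\iq\in\proj(B)$, let $N_{(\iq)}$ be the part of $t$-degree
zero of the homogeneous localization of $N$ at $\iq$. The action of $B$ preserves
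the degree $\mu$, so $N_{(\iq)}$ is a graded $A$-module.

\begin{cor}[{\cite[5.1]{Ch}}]\label{stalks}
For every $i$,
$$
\lim_{t\to\infty}\big(a^i(I^tM)-td\big)=\sup_{\iq\in\proj(B)}a^i(N_{(\iq)}).
$$
\end{cor}

\begin{proof}
Localization is exact and commutes with the \v Cech complex, so
$H^i_{A_+}(N_{(\iq)})_\mu=(V_\mu)_{(\iq)}$. A finitely generated graded
$B$-module vanishes in large degrees if and only if its sheaf on $\proj(B)$ is
zero. So $\mu$ belongs to the set in \eqref{lambda} if and only if
$H^i_{A_+}(N_{(\iq)})_\mu\neq0$ for some $\iq$.
\end{proof}

\begin{remark}
Take $M=A$ and $I=(f_1,\ldots,f_s)$, with all $f_j$ of degree $d>0$. Then $N$ is
the Rees algebra of $I$. It defines the closure $\Gamma$ of the graph of the
rational map $(f_1:\cdots:f_s)$ on $\proj(A)$, and the image of $B$ in $N$
defines the closure $W$ of the image of this map. For $\iq\notin W$ we have
$N_{(\iq)}=0$. For $\iq\in W$, the ring $N_{(\iq)}$ is the homogeneous coordinate
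ring of $\Gamma\times_W\spec({\mathcal O}_{W,\iq})$. It has no $A_+$-torsion,
because it is a localization of $A[I/f_j]\subseteq A_{f_j}$ for any $j$ with
$T_j\notin\iq$. The right side in Corollary \ref{stalks} is thus the invariant
$a^i(\Gamma)$ of \cite[3.1]{Ch}, and we obtain \cite[Theorem 5.3]{Ch}:
$$
\lim_{t\to\infty}\big(a^i(I^t)-td\big)=a^i(\Gamma).
$$
Adding $i$ and taking the maximum gives $\reg(I^t)=td+\reg(\Gamma)$ for $t\gg0$,
which is Chardin's answer to the conjecture in \cite{Ha}.
\end{remark}

\end{document}
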